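\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nF}{n_{\rm F}}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\keV}{{\rm\ keV}}
\newcommand{\eV}{{\rm\ eV}}
\begin{document}
\title{\bf Relic abundances of right-helicity Dirac neutrinos in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the momentum dependent Boltzmann equation for right-helicity Dirac
neutrinos in closed form, at leading order in the Standard Model couplings and
for any initial distribution. Equilibration is governed by one mass scale,
$m_*\simeq5.0\keV$. Light neutrinos acquire an irreducible abundance
$\Delta N_\nu\simeq2.1\times10^{-9}\sum_i(m_i/{\rm eV})^2$. This is 9.3 times
the contribution of Higgs decay, which has so far served as the Standard Model
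value. At soft momenta the rate must be resummed. We show that this reshapes
the spectrum, but that the resulting correction to the number density, of
relative order $g^{3/2}$, cancels exactly.
\end{abstract}

\section{Introduction}

The radiation density of the early universe is measured through nucleosynthesis
and the microwave background, and it is sensitive to any light particle,
however weakly coupled. If neutrinos are Dirac particles, their right-helicity
states $\nu_+$ belong to this class. Three such states, once in equilibrium
above the electroweak scale, would add $\Delta N_\nu\simeq0.14$ to the effective
number of neutrinos \cite{AH}. Whether this happened depends on unknown
physics. What can be calculated is the effect of the Dirac mass $m$ itself,
which both produces $\nu_+$'s and erases any earlier population.

Enqvist, Ker\"anen, Maalampi and Uibo \cite{EKMU} found that this effect is
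dominated by the $W$ and $Z$ poles. From a numerical solution of the Boltzmann
equation they concluded that the initial distribution is forgotten if
$m\gtrsim10\keV$. For the masses allowed today, the reference result is that of
Luo, Rodejohann and Xu \cite{LRX},
\begin{equation}
\Delta N_\nu\simeq7.5\times10^{-12}\,(m/0.1\eV)^2
\label{LRXvalue}
\end{equation}
for three degenerate neutrinos. It is obtained from Higgs decay and contains no
contribution from the gauge boson poles.

The relevant rates have also been studied for sterile neutrinos. Ghiglieri and
Laine \cite{GL1,GL2} computed them in the broken phase, resolved by helicity,
and applied them to leptogenesis at the GeV scale. Lello, Boyanovsky and
Pisarski \cite{LBP} obtained freeze-in distributions of both helicities from
$W$ and $Z$ decay in a seesaw model, without the Higgs channel. For the decay of
a scalar, a polylogarithmic freeze-in spectrum is known \cite{scalar}. We claim
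no novelty for the unresummed rates, and rederive them only to keep the paper
self-contained.

In this paper we integrate the full leading-order rate over the history of the
universe analytically. This gives the relic spectrum in the freeze-in regime, in
the equilibrium regime, and in between. The threshold of \cite{EKMU} is replaced
by an explicit function of the mass: about 50\%, 10\% and less than 1\% of the
initial condition survive at $m=5$, 10 and 15 keV. For light neutrinos we find
that Higgs decay supplies only 11\% of the energy density, so that the
coefficient in Eq.~(\ref{LRXvalue}) should be $6.4\times10^{-11}$. We then go
beyond the unresummed rates. They fail at momenta $k\sim gT$, where they would
appear to receive a correction larger than any ordinary loop effect. We obtain
the resummed spectrum in this region and prove that the correction drops out of
the number density. To our knowledge these results are new.

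Section 2 contains the processes and their rates. In Section 3 we solve the
Boltzmann equation, examine the corrections, and present the results.

\section{Production of right-helicity states}

\subsection{Processes}

We add to the Standard Model only the neutrino Yukawa couplings
$y_i=\sqrt2\,m_i/v$, with $v=246.2\GeV$, and work to order $y_i^2$ in the rates.
The plasma is in equilibrium with vanishing chemical potentials. Production
takes place at temperatures of some tens of GeV, so the charged lepton masses
can be neglected. The plasma is then flavour blind and each mass eigenstate
evolves independently. We drop the index $i$ until it is needed.

For power counting, $g^2$ stands for any of the squared electroweak and top
Yukawa couplings and for the Higgs self-coupling. The boson masses are
$M\sim gv$, and the electroweak crossover lies at $T_c\sim M/g$. At $T\sim M$ the
leading processes are
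\begin{equation}
W^+\leftrightarrow\nu_+\ell^+,\qquad
Z\leftrightarrow\nu_+\bar\nu,\qquad
H\leftrightarrow\nu_+\bar\nu ,
\label{proc}
\end{equation}
where $\bar\nu$ is the ordinary active antineutrino.

These processes include the pole contribution of \cite{EKMU}. Consider fermion
pairs annihilating into a virtual boson of momentum $Q$ and given polarization,
and let $\Pi$ be the boson self-energy in the plasma. By detailed balance, the
annihilation rate summed over pairs is $2\nB|\im\Pi|$, where $\nB$ is the Bose
distribution at energy $Q^0$. Multiplying by the squared propagator gives, for a
narrow resonance,
\begin{equation}
\frac{2\nB\,|\im\Pi|}{(Q^2-M^2)^2+(\im\Pi)^2}\;\longrightarrow\;
2\pi\,\nB\,\delta(Q^2-M^2).
\end{equation}
This is the phase-space density of real thermal bosons. The resonant scatterings
and the decays (\ref{proc}) are therefore one contribution, to be counted once.
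On this point we differ from \cite{EKMU}, where the two-body decays were listed
separately and reported to be negligible. Non-resonant scatterings are of
relative order $g^2$.

\subsection{Production rates}

Let $K$ and $P$ be the four-momenta of the $\nu_+$ and of the antilepton, with
spatial magnitudes $k$ and $p$ and relative angle $\theta$ in the plasma frame.
The mass shell condition for $Q=K+P$ reads $2kp(1-\cos\theta)=M^2$, so that
\begin{equation}
p\ge p_0\equiv\frac{M^2}{4k},\qquad p\,(1+\cos\theta)=2(p-p_0).
\end{equation}
The vector bosons couple to the left-handed current with strengths
$g_W^2=2M_W^2/v^2$ and $g_Z^2=M_Z^2/v^2$. The helicity projection replaces $2K$
in the lepton tensor by $\tilde K=K-ms$, where $s$ is the spin vector. For
positive helicity,
\begin{equation}
\tilde K\simeq\frac{m^2}{2k^2}\,(k,-{\bf k}),\qquad \tilde K\cdot K=m^2 .
\end{equation}
Using $2P\cdot Q=M^2$, the sum over boson polarizations gives
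\begin{align}
|{\cal M}_V|^2&=g_V^2\left(\tilde K^\mu P^\nu+\tilde K^\nu P^\mu
-g^{\mu\nu}\tilde K\cdot P\right)\left(-g_{\mu\nu}+\frac{Q_\mu Q_\nu}{M_V^2}\right)
\nonumber\\
&=g_V^2\left(2\tilde K\cdot P+\tilde K\cdot K\right)
=g_V^2m^2\left[1+\frac{2(p-p_0)}{k}\right].
\end{align}
For the Higgs boson, $|{\cal M}_H|^2=(m^2/v^2)\,2K\cdot P=m^2M_H^2/v^2$. All three
cases take the form
\begin{equation}
|{\cal M}_B|^2=y^2c_BM_B^2\left[1+\delta_B\frac{2(p-p_0)}{k}\right],
\label{M2}
\end{equation}
with $c_W=1$, $c_Z=c_H=\frac12$, $\delta_W=\delta_Z=1$ and $\delta_H=0$.

The gauge coupling has disappeared from Eq.~(\ref{M2}). The first term in the
bracket is the decay of the four components of the Higgs doublet, three of which
are absorbed in $W^\pm$ and $Z$. The second term is the ordinary weak decay with
a helicity flip. Both are of the same order as Higgs decay. They are easily
overlooked in the unitary gauge, where the only explicit vertex of $\nu_R$
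contains $H$, because they arise from the mass term.

From now on the arguments of $n_{\rm F,B}(z)=1/(e^z\pm1)$ are energies in units
of $T$. We set $x=k/T$ and $z=p/T$. Decays and inverse decays change the $\nu_+$
distribution $f_+$ with the statistical weight
\begin{equation}
\nB(1-\nF)(1-f_+)-(1+\nB)\,\nF f_+=(\nF+\nB)\,[\nF(x)-f_+],
\label{weight}
\end{equation}
where the abbreviated factors are $\nF(z)$ and $\nB(x+z)$. The two-body phase
space is $\int dp/(8\pi k)$. Including the factor $1/2k$, the rate multiplying
$\nF(x)-f_+$ is
\begin{align}
\gamma&=\frac{y^2}{16\pi x^2T}\sum_Bc_BM_B^2\,G_B(x,u_B),\qquad
u_B=\frac{M_B^2}{4xT^2},\label{rate}\\
G_B(x,u)&=\int_u^\infty dz\left[1+\delta_B\frac{2(z-u)}{x}\right]
\left[\nF(z)+\nB(x+z)\right].\label{G}
\end{align}
The term proportional to $\delta_B$ agrees with Eqs.~(4.18) and (5.29) of
\cite{GL2}.

\subsection{Rates at soft momenta}

The second term of Eq.~(\ref{G}) dominates at small $x$. In the Feynman gauge it
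describes the mixing of $\nu_R$ with a virtual left-chiral neutrino of positive
helicity. Let $D=\omega+k-\Sigma_+$ be the inverse propagator of the latter,
which is the branch that carries the plasmino \cite{Weldon}. The $\nu_+$
dispersion relation is $\omega-k=m^2/D$, and hence, as in \cite{GL2,LBP},
\begin{equation}
\gamma=-2\,\im\omega=2m^2\,\frac{\im D}{|D|^2}\bigg|_{\omega=k}.
\label{mix}
\end{equation}
The two states are split by $2k$, which for thermal momenta is much larger than
$\Sigma_+$. The strong plasma suppression known for helicity-conserving
active--sterile mixing \cite{LBP,LP} is therefore absent.

The self-energy does compete with $2k$ when $k\sim gT$. Such momenta are
produced at $u_B\sim1$, that is at $T\sim M/\sqrt g$. In this regime the thermal
particles in the loop are hard, $p\sim T\gg M\gg k$, and the thermal shifts of
$M^2$ are of relative order $g$. The one-loop forward scattering expression
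\cite{Weldon}, with the boson mass kept in the denominators, becomes
\begin{equation}
\Sigma_+=\sum_Vg_V^2\int\!\frac{d^3p}{(2\pi)^3}\,\frac{1+\cos\theta}{\sinh(p/T)}
\sum_\pm\frac{1}{2(k+i0)p(1-\cos\theta)\pm M_V^2}.
\end{equation}
Here the fermion and boson terms combine through $\nF(z)+\nB(z)=1/\sinh z$. With
$r=(1-\cos\theta)/2$ and $u=u_W$ we obtain
\begin{align}
D&=\frac Tx\left[2x^2+F(u)\right],\qquad
F(u)=g_W^2\,\varphi(u)+g_Z^2\,\varphi\!\left(uM_Z^2/M_W^2\right),\label{D}\\
\varphi(u)&=\frac1{2\pi^2}\int_0^\infty\!\frac{z^3\,dz}{\sinh z}
\int_0^1\!dr\,\frac{r(1-r)}{(u-i0)^2-z^2r^2}.\label{phi}
\end{align}
For real $u>0$,
\begin{equation}
\im\varphi(u)=\frac1{4\pi}\int_u^\infty dz\,\frac{z-u}{\sinh z}>0 .
\label{imphi}
\end{equation}
If $F$ is dropped from the denominator of Eq.~(\ref{mix}), we recover the
small-$x$ limit of Eq.~(\ref{rate}).

We shall need three properties of $F$, all of which follow from
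Eq.~(\ref{phi}).
\begin{itemize}
\item[(i)] In the quadrant ${\rm Re}\,u>0$, $\im u<0$, $F$ is analytic and
$\im F>0$, since $\im u^2<0$ there.
\item[(ii)] On the imaginary axis $F(-iw)=-f(w)$ with $f(w)>0$. By (i), this
value is reached with $\arg F=\pi$.
\item[(iii)] $F$ grows only logarithmically as $u\to0$. As $|u|\to\infty$,
$\varphi\simeq\pi^2/(96u^2)$. This holds up to the real axis, because the density
(\ref{imphi}) is smooth and decays exponentially.
\end{itemize}

\section{Evolution of the right-helicity distribution}

\subsection{The Boltzmann equation}

According to Eq.~(\ref{weight}), the distribution obeys
\begin{equation}
\left(\partial_t-Hk\,\partial_k\right)f_+=\gamma\,(\nF-f_+).
\end{equation}
The number of degrees of freedom $g_*$ varies slowly during production, from
about 83 at 10 GeV to about 92 at 40 GeV \cite{Borsanyi}. We treat it as a
constant and use $g_*=88$ for numerical values. Then $x$ is conserved by the
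expansion, and
\begin{equation}
H=\frac{T^2}{M_0},\qquad
M_0=\left(\frac{45}{4\pi^3g_*}\right)^{1/2}M_{\rm Pl},\qquad
dt=M_0\,\beta\,d\beta,
\end{equation}
where $\beta=1/T$. For any initial distribution $f_0$ the final one is
\begin{equation}
f_+(x)=\nF(x)\left[1-e^{-\tau(x)}\right]+f_0(x)\,e^{-\tau(x)},\qquad
\tau(x)=\int dt\,\gamma .
\label{sol}
\end{equation}
The entropy released afterwards dilutes the $\nu_+$'s relative to the active
neutrinos, by $\xi=10.75/g_*$ in number and by $\xi^{4/3}$ in energy. Including
antiparticles, one mass eigenstate contributes
\begin{equation}
\Delta N_\nu=\xi^{4/3}\,\frac{120}{7\pi^4}\int_0^\infty dx\,x^3f_+(x).
\label{DN}
\end{equation}

\subsection{The integrated collision term}

At fixed $x$ we use $u_B$ as the time variable, for which
$\beta^2d\beta=4x^{3/2}M_B^{-3}\sqrt u\,du$. Eq.~(\ref{rate}) gives
\begin{equation}
\tau(x)=\frac{y^2M_0}{4\pi\sqrt x}\sum_B\frac{c_B}{M_B}
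\int_0^\infty du\,\sqrt u\;G_B(x,u).
\label{tauint}
\end{equation}
The integrand is positive, so we may integrate over $u$ before $z$:
\begin{equation}
\int_0^zdu\,\sqrt u\left[1+\delta_B\frac{2(z-u)}x\right]
=\frac{\sqrt\pi}2\left[\frac{z^{3/2}}{\Gamma(\frac52)}
+\frac{2\delta_B}x\,\frac{z^{5/2}}{\Gamma(\frac72)}\right].
\end{equation}
The remaining integrals are
\begin{equation}
L_\sigma(x)\equiv\int_0^\infty\frac{dz\,z^{\sigma-1}}{\Gamma(\sigma)}
\left[\nF(z)+\nB(x+z)\right]=\eta(\sigma)+\Li_\sigma(e^{-x}),
\end{equation}
where $\eta(\sigma)=\sum_{j\ge1}(-1)^{j-1}j^{-\sigma}$. We arrive at
\begin{equation}
\boxed{\;\tau(x)=\frac{m^2}{m_*^2}\left[\frac{L_{5/2}(x)}{x^{1/2}}
+2b\,\frac{L_{7/2}(x)}{x^{3/2}}\right]\;}
\label{main}
\end{equation}
with
\begin{equation}
m_*^2=\frac{4\sqrt\pi\,v^2}{M_0S},\qquad
S=\frac1{M_W}+\frac1{2M_Z}+\frac1{2M_H},\qquad
b=1-\frac1{2M_HS}.
\end{equation}
For $M_W=80.37\GeV$, $M_Z=91.19\GeV$ and $M_H=125.2\GeV$ one has
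$S=0.021919\GeV^{-1}$, $b=0.8178$ and
\begin{equation}
m_*=5.00\keV\,\left(g_*/88\right)^{1/4}.
\end{equation}
We write $a=m^2/m_*^2$ below.

The thermal averages of $\tau$ involve
\begin{equation}
J(s,\sigma)\equiv\int_0^\infty\frac{dx\,x^{s-1}}{\Gamma(s)}\,\nF(x)L_\sigma(x)
=\eta(s)\eta(\sigma)+\sum_{l\ge1}\frac{r_l(s)}{l^\sigma}.
\end{equation}
Here $r_l(s)=\sum_{j\ge1}(-1)^{j-1}(l+j)^{-s}$, as one finds by expanding $\nF$
and $\Li_\sigma$ in powers of $e^{-x}$. These coefficients satisfy $r_0=\eta(s)$,
$r_l=l^{-s}-r_{l-1}$ and $0<r_l<l^{-s}$ for $l\ge1$, so the series is easily
summed by hand:
\begin{equation}
J(\tfrac72,\tfrac52)=0.880,\quad J(\tfrac52,\tfrac72)=0.942,\quad
J(\tfrac52,\tfrac52)=0.894,\quad J(\tfrac32,\tfrac72)=0.957 .
\end{equation}
The averages with the weights $x^3\nF$ and $x^2\nF$ are
\begin{align}
\langle\tau\rangle_\rho&=\frac{120\,a}{7\pi^4}
\left[\Gamma(\tfrac72)J(\tfrac72,\tfrac52)+2b\,\Gamma(\tfrac52)J(\tfrac52,\tfrac72)\right]
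=0.875\,a,\label{avr}\\
\langle\tau\rangle_n&=\frac{2a}{3\zeta(3)}
\left[\Gamma(\tfrac52)J(\tfrac52,\tfrac52)+2b\,\Gamma(\tfrac32)J(\tfrac32,\tfrac72)\right]
=1.43\,a.\label{avn}
\end{align}

We have extended the time integral to arbitrarily high temperatures, where
Eq.~(\ref{rate}) does not apply. This has little effect. Since
$G_B(x,u)\le G_B(x,0)=L_1+2\delta_BL_2/x$, the part of
$\langle\tau\rangle_\rho$ that comes from $T>T_1$ is at most
\begin{equation}
\frac{120}{7\pi^4}\,\frac{y^2M_0}{48\pi T_1^3}\sum_Bc_BM_B^2
\left[J(2,1)+2\delta_BJ(1,2)\right]
<\left(\frac{32\GeV}{T_1}\right)^3\langle\tau\rangle_\rho ,
\label{tail}
\end{equation}
where we used $J(2,1)<0.82$ and $J(1,2)<0.97$. More than 93\% of
Eq.~(\ref{avr}) thus arises below 80 GeV, half the crossover temperature.

\subsection{Corrections}

We first find the order of the corrections to Eqs.~(\ref{avr}, \ref{avn}) by
power counting, up to logarithms. The leading term is $\tau\sim y^2M_0/M$.
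\begin{itemize}
\item At $k\sim T\sim M$, loops, thermal masses and non-resonant scatterings are
of relative order $g^2$.
\item At $T\gtrsim T_c$ the rate is $\gamma\sim y^2g^2T$ \cite{GL1,BB}. It gives
$\tau\sim y^2g^2M_0/T_c$, of relative order $g^3$.
\item The antilepton propagator needs resummation for $u<z\lesssim g$. By
Eq.~(\ref{tauint}) this region has relative weight $g^{5/2}$.
\item The mixing propagator needs resummation for $x\lesssim g$. Since
$\tau\propto x^{-3/2}$, this region has relative weight $g^{5/2}$ in the energy
density, but $g^{3/2}$ in the number density.
\end{itemize}
The last item would be the dominant correction to the number density, and we now
evaluate it.

Inserting Eq.~(\ref{D}) in Eq.~(\ref{mix}) and integrating over time, we obtain
for $g\to0$ at fixed $x/g$
\begin{equation}
\tau_{\rm soft}(x)=\frac{8m^2M_0}{M_W^3}\,x^{5/2}
\int_0^\infty du\,\sqrt u\;\frac{\im F(u)}{|2x^2+F(u)|^2}.
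\label{soft}
\end{equation}
Let $\tau_{\rm soft}^{(0)}$ denote the same expression with the denominator
replaced by $4x^4$. It equals the leading small-$x$ term of Eq.~(\ref{main}), and
it is the limit of Eq.~(\ref{soft}) for $x\gg g$. The correction to be added to
Eq.~(\ref{main}) is therefore
$\delta\tau=\tau_{\rm soft}-\tau_{\rm soft}^{(0)}$.

For $x\ll g$ the integral in Eq.~(\ref{soft}) tends to a finite constant. Indeed,
on any bounded range of $u$ the fraction is at most $1/\im F$. At large $u$ one
has ${\rm Re}\,F>0$, and the fraction is at most $\im F/|F|^2$, which decays
exponentially. Thus $\tau_{\rm soft}\propto x^{5/2}$ in this limit, and the
$x^{-3/2}$ singularity is replaced by a maximum at $x\sim g$. (At parametrically
smaller momenta two-loop damping, which we have not included, takes over.)

The moments of $\delta\tau$ follow from analyticity. The method is related to the
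light-cone sum rules of thermal field theory \cite{sumrule,BB}. Because
$1/(2x^2)$ is real,
\begin{equation}
\frac{\im F}{|2x^2+F|^2}-\frac{\im F}{4x^4}
=-\,\im\frac{F^2}{4x^4\,(2x^2+F)}.
\end{equation}
Let $\frac12<s<\frac52$ and $\lambda=\frac s2+\frac34$. For $0<\arg F<\pi$, Euler's
integral gives
\begin{equation}
-\int_0^\infty dx\,x^{s+5/2}\,\frac{F^2}{4x^4\,(2x^2+F)}
=\frac{\pi}{4\sin\pi\lambda}\left(\frac F2\right)^{\lambda}.
\end{equation}
The $x$-integral of the modulus of the imaginary part is bounded by a constant
times $|F|^\lambda$. By (iii) and $\lambda>1$, $\sqrt u\,|F|^\lambda$ is
integrable. We may therefore exchange the $x$ and $u$ integrations.

By (i), $F^\lambda$ is analytic in the fourth quadrant. By (iii), the arcs at zero
and infinity do not contribute. Rotating the contour to $u=-iw$ and using (ii),
\begin{equation}
\int_0^\infty du\,\sqrt u\,F^\lambda
=e^{-3\pi i/4}\,e^{i\pi\lambda}\int_0^\infty dw\,\sqrt w\,f(w)^\lambda .
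\end{equation}
The total phase is $e^{i\pi s/2}$. Taking the imaginary part, we find
\begin{equation}
\boxed{\;\int_0^\infty dx\,x^s\,\delta\tau(x)
=\frac{2\pi m^2M_0}{M_W^3}\;\frac{\sin(\pi s/2)}{\sin\pi\lambda}
\int_0^\infty dw\,\sqrt w\left[\frac{f(w)}2\right]^{\lambda}\;}
\label{moments}
\end{equation}

The last integral is finite and positive. Since $f\propto g^2$ and
$m^2g^2/M_W^2\sim y^2$, the correction to the $s$-th moment is of relative order
$g^{s-1/2}$. For $s=1$, which governs $\int d^3k\,f_+/k$, it is negative and of
order $g^{1/2}$. The number density in the freeze-in regime corresponds to $s=2$,
because $\nF(x)=\frac12+O(g)$ in the soft region. There the sine vanishes:
\begin{equation}
\int_0^\infty dx\,x^2\,\delta\tau(x)=0 .
\label{zero}
\end{equation}
The production that is lost below the maximum is exactly recovered at higher
soft momenta. Hence the $g^{3/2}$ term is absent, and the corrections to both
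Eq.~(\ref{avr}) and Eq.~(\ref{avn}) begin at order $g^2$.

For the physical couplings the soft region lies at $x\sim0.1$ and is populated at
temperatures of order 100 GeV. Eq.~(\ref{soft}) is then only a qualitative guide
to the shape of the spectrum there.

\subsection{Results}

We begin with equilibration. By Eq.~(\ref{sol}), two initial distributions
between $0$ and $\nF$ lead to final energy densities that differ, in units of the
equilibrium value, by at most
\begin{equation}
R(a)=\frac{120}{7\pi^4}\int_0^\infty dx\,x^3\,\nF(x)\,e^{-\tau(x)} .
\end{equation}
Equality holds for the two extreme initial conditions compared in \cite{EKMU}.
For all such initial conditions,
$\xi^{4/3}(1-R)\le\Delta N_\nu\le\xi^{4/3}$. With $\tau$ given by
Eq.~(\ref{main}), $R$ decreases monotonically with the mass and can be bracketed
by elementary expressions.

For an upper bound, note that
\begin{equation}
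\tau(x)\ge a\,h(x),\qquad h(x)=\eta(\tfrac52)\,x^{-1/2}+2b\,\eta(\tfrac72)\,x^{-3/2}.
\end{equation}
The function $h$ is convex in $\ln x$. Hence
$h(x)\ge h(x_0)-\mu\ln(x/x_0)$ for any $x_0>0$, where $\mu=-x_0h'(x_0)$. Together
with $\nF\le e^{-x}$ this gives
\begin{equation}
R\le\frac{120}{7\pi^4}\;e^{-a\,h(x_0)}\,x_0^{-a\mu}\;\Gamma(4+a\mu).
\label{upper}
\end{equation}
For a lower bound, write the integrand as
$x^{3+j}e^{-x}\exp[-j\ln x-\ln(1+e^{-x})-\tau]$ with $j\ge0$. Apply Jensen's
inequality with the weight $x^{3+j}e^{-x}$, and use $\ln(1+e^{-x})\le e^{-x}$ and
$\Li_\sigma(e^{-x})\le\zeta(\sigma)e^{-x}$. The result is
\begin{align}
R&\ge\frac{120}{7\pi^4}\,\Gamma(4+j)
\exp\left[-j\,\psi(4+j)-2^{-4-j}-a\,h_j\right],\label{lower}\\
h_j&=\frac{\Gamma(\frac72+j)}{\Gamma(4+j)}
\left[\eta(\tfrac52)+\frac{\zeta(\frac52)}{2^{7/2+j}}\right]
+2b\,\frac{\Gamma(\frac52+j)}{\Gamma(4+j)}
\left[\eta(\tfrac72)+\frac{\zeta(\frac72)}{2^{5/2+j}}\right],\nonumber
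\end{align}
where $\psi$ is the digamma function. Table 1 lists the values.

\begin{table}[h]
\centering
\caption{The surviving fraction $R$ of the initial condition at leading order,
from Eqs.~(\ref{upper}, \ref{lower}).}
\vskip0.3cm
\begin{tabular}{|c|c|c|c|c|}\hline
$m/m_*$ & $m$ for $g_*=88$ & $j$ & $x_0$ & bounds\\ \hline
1 & 5 keV & 1 & 4 & $0.45<R<0.55$\\
2 & 10 keV & 2 & 5.5 & $0.077<R<0.103$\\
3 & 15 keV & 3 & 7 & $0.0068<R<0.0097$\\ \hline
\end{tabular}
\end{table}

At 10 keV we obtain $0.054<\Delta N_\nu<0.061$, in agreement with the numerical
value $0.06$ of \cite{EKMU}. At large mass the memory resides in the hard tail of
the spectrum. The exponent $x+a\,\eta(\frac52)x^{-1/2}$ has its minimum at
$x=[a\,\eta(\frac52)/2]^{2/3}$, and Laplace's method gives
\begin{equation}
\ln R\sim-3\left[\tfrac12\,\eta(\tfrac52)\right]^{2/3}(m/m_*)^{4/3}
\qquad(m/m_*\to\infty).
\end{equation}
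The memory thus fades more slowly than the $\exp(-{\rm const}\cdot m^2)$ that a
momentum averaged rate would predict.

We now turn to realistic masses, $m_i\ll m_*$. The smallest abundance is obtained
for $f_0=0$, in which case $f_+=\nF\tau$. Eqs.~(\ref{DN}, \ref{avr}) give
\begin{equation}
\boxed{\;\Delta N_\nu=0.875\,\xi^{4/3}\sum_i\frac{m_i^2}{m_*^2}
=2.1\times10^{-9}\left(\frac{88}{g_*}\right)^{11/6}
\sum_i\left(\frac{m_i}{\rm eV}\right)^2\;}
\label{final}
\end{equation}
The $W$, $Z$ and $H$ channels contribute 62\%, 27\% and 11\% of this. The ratio
of the total to the Higgs part is
\begin{equation}
\frac{\Delta N_\nu}{\Delta N_\nu^{H}}
=\frac1{1-b}\left[1+\frac{4b}5\,
\frac{J(\frac52,\frac72)}{J(\frac72,\frac52)}\right]=9.3 .
\end{equation}
It depends only on ratios of boson masses, and not on $m_i$, $M_{\rm Pl}$ or the
value chosen for $g_*$.

For three neutrinos of mass 0.1 eV the Higgs part alone is $6.8\times10^{-12}$,
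within 10\% of Eq.~(\ref{LRXvalue}). The total is
\begin{equation}
\Delta N_\nu\simeq6.4\times10^{-11}.
\end{equation}
Oscillation data \cite{NuFit} require $\sum_im_i^2\gtrsim2.6\times10^{-3}\eV^2$
for the normal ordering and $4.9\times10^{-3}\eV^2$ for the inverted one. With a
standard thermal history below the electroweak scale, Dirac neutrinos therefore
contribute at least about $5.5\times10^{-12}$ and $1.0\times10^{-11}$,
respectively. From Eq.~(\ref{avn}), the ratio of right- to left-helicity
neutrinos at neutrino decoupling is
\begin{equation}
\frac{n_+}{n_-}=1.43\,\xi\,\frac{m^2}{m_*^2}
\simeq7.0\times10^{-9}\left(\frac m{\rm eV}\right)^2 ,
\end{equation}
twelve times the Higgs contribution. By Eq.~(\ref{zero}), this number is
unaffected by the leading soft resummation.

These values are of leading order, and we have not computed the $O(g^2)$ terms.
The smallness of $T^2/T_c^2$ during production and the bound (\ref{tail}) suggest
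that they amount to some ten per cent, but this is an estimate and not a bound. A
change of $g_*$ by 5 units shifts Eq.~(\ref{final}) by about 10\% and $m_*$ by
less than 2\%. Both uncertainties are small compared with the factor of nine
found above. The abundance remains far below observational sensitivity, so a
measurable $\Delta N_\nu$ from right-helicity neutrinos would still require a
source other than the Dirac mass.

\end{document}
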